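# RECOGNIZING RADICAL, PRIMARY AND PRIME BINOMIAL IDEALS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how hard it is to tell, from a list of generators, whether a binomial ideal is radical. The problem is PSPACE-complete in every characteristic, and it remains so for ideals generated by quadrics. Deciding whether a binomial ideal is primary, or cellular, is also PSPACE-complete. Deciding whether it is prime lies in the second level of the polynomial hierarchy. All four problems are therefore strictly easier than ideal membership for binomials. The algorithms compute no Gröbner bases. They compare two ideals along each coordinate cell, in an infinitesimal neighborhood of explicitly bounded order.

## Introduction

Whether a monomial ideal is radical, primary or prime can be seen at a glance from its minimal generators. Now let $I\subset S=k[x_1,\dots,x_n]$ be generated by *binomials*, that is, by polynomials having one or two terms. Eisenbud and Sturmfels [1996] showed that over an algebraically closed field the radical, the associated primes and suitable primary components of $I$ are again binomial. In their Example 3.5 they asked how one might tell from the generators whether $I$ is radical.

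The usual method is to compute $\sqrt I$ and test its generators for membership in $I$. But membership in a binomial ideal requires exponential space (Mayr-Meyer [1982]), and so does the computation of a Gröbner basis (Koppenhagen-Mayr [1999]). We shall see that this cost can be avoided, and we shall find the true cost.

Recall that a proper ideal is *cellular* if each variable is nilpotent or a nonzerodivisor modulo it. The class $\Pi_2^p$ consists of the properties expressible as "for all $y$ there exists $z$ such that $R(y,z)$", where $y$ and $z$ have polynomial length and $R$ can be checked in polynomial time. One has $\Pi_2^p\subseteq \mathrm{PSPACE}\subsetneq\mathrm{EXPSPACE}$.

**Theorem.** *Fix an algebraically closed field $k$. Consider ideals $I$ given by binomials with coefficients in the prime field of $k$ and exponents written in binary.*

*(a) Deciding whether $I$ is radical is PSPACE-complete. The problem remains PSPACE-hard if every generator is a quadratic monomial or a difference of two quadratic monomials, and $I$ is promised either to be radical or to have an embedded prime.*

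*(b) Deciding whether $I$ is primary is PSPACE-complete, and so is deciding whether $I$ is cellular.*

*(c) Deciding whether $I$ is prime lies in $\Pi_2^p$.*

Part (a) answers the question of Eisenbud and Sturmfels in two ways. There is a combinatorial criterion for radicality (Corollary 3.3). On the other hand, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither radicality nor its failure always has a certificate that can be checked in polynomial time.

For arbitrary ideals, Garg-Oliveira-Saxena [2025] place primality in the third level of the polynomial hierarchy. They assume the generalized Riemann hypothesis, and they assume that the ideal is known to be radical, or equidimensional and Cohen-Macaulay. They also raise the possibility that testing radicality is easier than computing the radical. For binomial ideals, part (c) needs none of these assumptions. Practical decomposition algorithms for binomial ideals are due to Kahle [2010], and Toman [2017] studies the computation of their radicals and membership in these.

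Two applications follow. Taking differences of monomials as generators, we find that separativity of a finitely presented commutative monoid is PSPACE-complete, while cancellativity lies in $\Pi_2^p$. Narendran-Ó'Dúnlaing [1989] showed that cancellativity is decidable, and that it lies in coNP for presentations that are already canonical rewriting systems. Likewise one can test in $\Pi_2^p$ whether a set of moves is a Markov basis, in the sense of Diaconis-Sturmfels [1998], for the lattice it spans.

The paper is arranged as follows. Section 1 describes a binomial scheme near a coordinate cell by a labeled graph. Section 2 gives a condition under which finitely many of these graphs decide whether an inclusion $I\subseteq K$ is an equality. We verify the condition for $K=\sqrt I$ in Section 3, and for the saturation of $I$ by its non-nilpotent variables in Section 4. Section 5 treats primes, where paths of linear length suffice. Section 6 constructs quadrics that generate a radical ideal exactly when a given machine accepts. The main difficulty there is to control all monomials, including those that encode no state of the machine. Section 7 assembles the algorithms.

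A warning is in order, since small changes in the question bring back the full Mayr-Meyer complexity. Let $J$ be a binomial ideal, $g$ a binomial and $z$ a new variable. Then $z$ is a nonzerodivisor modulo $J+(zg)$ if and only if $g\in J$. So it is EXPSPACE-hard to decide whether *one* given variable is a nonzerodivisor, although we shall decide in $\Pi_2^p$ whether *all* of them are. Our results concern recognition only, and they do not make primary decomposition itself cheaper. We also leave open whether (c) is optimal.

## 1. Graphs of terms

We write $p\geq 0$ for the characteristic of $k$. We cite Eisenbud-Sturmfels [1996] as [ES], with the numbering of the arXiv version.

The ideal $I$ has generators $f_1,\dots,f_r$, each of the form $x^{u_j}$ or $x^{u_j}-\gamma_jx^{v_j}$. Let $D\geq 3$ bound their degrees. An integer is *small* if its number of digits is bounded by a polynomial in the length of the input. Thus $D$ and $D^n$ are small.

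If $p>0$, put $\Gamma=\mathbf F_p^*$. If $p=0$, factor refinement (Bach-Driscoll-Shallit [1993]) finds in polynomial time pairwise coprime integers which, together with $-1$, generate a group $\Gamma$ containing every $\gamma_j$. Elements of $\Gamma$ are stored as exponent vectors. For $Z\subseteq\{1,\dots,n\}$ put
$$
M_Z=(x_i: i\notin Z),\qquad S_Z=S[x_i^{-1}: i\in Z],\qquad \Lambda_Z=k[x_i^{\pm1}:i\in Z].
$$
Let $T_Z$ be the group of terms $\gamma x^w$ with $\gamma\in\Gamma$ and $w\in\mathbf Z^Z$. Membership, intersection and saturation for subgroups of $T_Z$ are computable in polynomial time (Kannan-Bachem [1979]).

For a subgroup $H\subseteq T_Z$, let $L(H)\subseteq \mathbf Z^Z$ be its lattice of exponents and let $\langle H\rangle=(t-1:t\in H)\subseteq\Lambda_Z$. Set $H'=H$ if $p=0$, and
$$H'=\{t\in T_Z: t^{p^e}\in H\text{ for some }e\}\quad\text{if }p>0.$$
We use the following facts from [ES, Theorem 2.1 and Corollary 2.2]. The ideal $\langle H\rangle$ is proper if and only if $H\cap\Gamma=\{1\}$. In that case:

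- for $c\in k^*$, we have $cx^w-1\in\langle H\rangle$ if and only if $cx^w\in H$;
- $\langle H\rangle$ has no embedded primes, and its radical is $\langle H'\rangle$;
- $\langle H\rangle$ is prime if and only if $L(H)$ is saturated.

Consider a $\Lambda_Z$-module with generators $e_a$ and relations of the forms $e_a=te_{a'}$, with $t\in T_Z$, and $e_a=0$. We record it as a possibly infinite graph. A relation of the first form is an edge from $a$ to $a'$ with label $t$, which has label $t^{-1}$ when traversed backward. A relation of the second form *marks* the vertex $a$.

The label of a walk is the product of the labels of its edges. The labels of the closed walks at $a$ form a group $H_a$, which depends only on the connected component of $a$. Call $a$ *alive* if its component has no marked vertex and $H_a\cap\Gamma=\{1\}$.

**Lemma 1.1.** *The module is a direct sum of the modules $\Lambda_Z/\langle H_a\rangle$, one for each component whose vertices are alive. We have $e_a\neq0$ if and only if $a$ is alive. If $a,a'$ are alive and $t$ is a term of $\Lambda_Z$, then $e_a=te_{a'}$ if and only if $t$ is the label of a walk from $a$ to $a'$.*

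*Proof:* The module is a direct sum over the components. In each component, a spanning tree eliminates all generators but one, say $e_a$. The remaining edges give the relations $\langle H_a\rangle e_a=0$, and a mark gives $e_a=0$. Now apply the facts above. ∎

The module $S_Z/(I+M_Z^N)S_Z$ has such a presentation. Its generators are the monomials $x^a$ of degree less than $N$ in the variables outside $Z$. Its relations are the images of the products of the $f_j$ with monomials in these variables. We call the resulting graph $G(Z,N)$.

**Proposition 1.2.** *Let $N$ be small. In polynomial space one can decide whether a vertex of $G(Z,N)$ is alive and whether two vertices are connected. One can also compute the label of a walk between connected vertices, and generators of each $H_a$. The exponents of the $x_i$ in these terms are at most $2N^nD$ in absolute value. In particular, membership of a binomial in $(I+M_Z^N)S_Z$ is decidable in polynomial space.*

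*Proof:* The graph has at most $N^n$ vertices, and the edges and marks at a vertex can be listed in polynomial time. By Savitch [1970], distances are computable in polynomial space.

Fix a root $a$. Choose at every other vertex of its component the first edge that leads closer to $a$. This defines a spanning tree, and we can multiply labels along its paths without storing it. The group $H_a$ is generated by the labels of the fundamental closed walks. These have fewer than $2N^n$ edges, which gives the bound on exponents. Their exponents in $\Gamma$ are small for the same reason.

Run through these labels, and keep one only if it lies outside the group generated by those already kept. Lift this group to the free abelian group of exponent vectors. Its index in its saturation divides a nonzero minor of a matrix with small entries, so the index is small. Each label that is kept either raises the rank or at least halves the index. Hence only polynomially many labels are kept. The last assertion follows from Lemma 1.1. ∎

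## 2. Comparing two ideals along the cells

Let $K$ be a binomial ideal. Write $u\sim v$ if $x^u,x^v\notin K$ and $x^u-cx^v\in K$ for some $c\in k^*$, which is then unique. Call the pair $u\sim v$ a *$b$-step* if this binomial is a monomial multiple of a binomial of $K$ of degree at most $b$. Put $|u|_Z=\sum_{i\notin Z}u_i$.

We say that $K$ is *$b$-connected* if:

(i) every monomial in $K$ is divisible by a monomial in $K$ of degree at most $b$;

(ii) for every $Z$ and every pair $u\sim v$, there is a chain of $b$-steps from $u$ to $v$ along which $|\cdot|_Z$ never falls below $\min(|u|_Z,|v|_Z)$.

Such an ideal is generated by its binomials of degree at most $b$.

**Theorem 2.1.** *Let $I\subseteq K$, where $K$ is $b$-connected. Then $I=K$ if and only if, for every $Z$, all binomials of $K$ of degree at most $b$ lie in $(I+M_Z^{b+1})S_Z$.*

*Proof:* Necessity is clear. For sufficiency we first show that
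$$K\cap M_Z^{b+1}\subseteq M_ZK. \tag{2.1}$$
The normal form of a term modulo $K$ is a term [ES, Proposition 1.1]. So each polynomial in $K$ is a linear combination of binomials of $K$ that involve only its own monomials. It therefore suffices to treat binomials whose terms lie in $M_Z^{b+1}$.

A monomial of $K\cap M_Z^{b+1}$ lies in $M_ZK$ by (i). Suppose $u\sim v$ and $|u|_Z,|v|_Z>b$. Each step of the chain in (ii) is a monomial times an element of $K$ of degree at most $b$, and that monomial must lie in $M_Z$. This proves (2.1).

The hypothesis gives $KS_Z\subseteq (I+M_Z^{b+1})S_Z$. Since $I\subseteq K$, it follows that
$$KS_Z=(I+K\cap M_Z^{b+1})S_Z\subseteq (I+M_ZK)S_Z .$$
Given a maximal ideal $\mathfrak m$ of $S$, take $Z=\{i:x_i\notin\mathfrak m\}$. Nakayama's lemma gives $K_{\mathfrak m}=I_{\mathfrak m}$. ∎

This is how we avoid the membership problem. No single generator of $K$ is tested for membership in $I$. Nakayama's lemma applies because all the generators pass the weaker test.

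To construct chains we use a standard estimate for Graver bases (see Sturmfels [1996, Chapter 4]). A sum of vectors is *conformal* if no two summands have opposite signs in any coordinate.

**Lemma 2.2.** *Let $L\subseteq\mathbf Z^n$ be a lattice. Suppose its real span is spanned by vectors of $L$ with entries at most $\Delta$ in absolute value. Then each $w\in L$ is a conformal sum of vectors of $L$ of $1$-norm at most*
$$B(n,\Delta):=n^2(n\Delta)^n .$$

*Proof:* Consider the cone of vectors in the span whose nonzero coordinates have the same signs as those of $w$. Its extreme rays are spanned by vectors of minimal support. By Cramer's rule, each such ray contains a nonzero vector of $L$ with entries at most $(n\Delta)^n$ in absolute value.

By Carathéodory's theorem, $w=\sum\lambda_ic_i$ with $\lambda_i\geq0$ and at most $n$ such vectors $c_i$. Take $\lfloor\lambda_i\rfloor$ copies of each $c_i$, together with the remainder $\sum(\lambda_i-\lfloor\lambda_i\rfloor)c_i$, which lies in $L$. ∎

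## 3. Radical ideals

Call $F\subseteq\{1,\dots,n\}$ *closed* if, for each generator with two terms, $F$ contains the support of $u_j$ exactly when it contains that of $v_j$. The smallest closed set $\mathrm{cl}(u)$ containing the support of $u$ is found in polynomial time by adjoining supports repeatedly.

For closed $F$, let $H_F\subseteq T_F$ be generated by the terms $\gamma_jx^{v_j-u_j}$ of the generators supported in $F$. Call $F$ *live* if it is closed, contains the support of no monomial generator, and satisfies $H_F\cap\Gamma=\{1\}$.

The live sets are exactly the supports of the points of $V(I)$. The points with support $F$ are the zeros of $\langle H_F\rangle$. A closed subset of a live set is live. The next proposition restates part of [ES, Theorem 4.1] in terms of generators.

**Proposition 3.1.** *We have $x^u\notin\sqrt I$ if and only if $\mathrm{cl}(u)$ is live. If $x^u,x^v\notin\sqrt I$ and $c\in k^*$, then $x^u-cx^v\in\sqrt I$ if and only if $\mathrm{cl}(u)$ and $\mathrm{cl}(v)$ are the same set $F$ and $cx^{v-u}\in H_F'$.*

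*Proof:* The monomial $x^u$ is nonzero at a point of $V(I)$ exactly when the support of the point contains $\mathrm{cl}(u)$. This gives the first statement.

Suppose the binomial vanishes on $V(I)$. Evaluating it at points with support $\mathrm{cl}(u)$ and $\mathrm{cl}(v)$ shows that the two closures coincide. It also shows that $cx^{v-u}-1\in\langle H_F'\rangle$.

Conversely, consider a point of $V(I)$ with support $F_1$. If $F\not\subseteq F_1$, both terms vanish there. If $F\subseteq F_1$, the binomial vanishes there because $H'_F\subseteq H'_{F_1}$. ∎

The ideal $\sqrt I$ is binomial by [ES, Theorem 3.1].

**Theorem 3.2.** *The ideal $\sqrt I$ is $b$-connected for $b=nB(n,D)+n$.*

*Proof:* Condition (i) holds because $\sqrt I$ contains the squarefree part of each of its monomials.

Let $u\sim v$, with common closure $F$. By Lemma 2.2, $v-u$ is a conformal sum of vectors of $L(H_F')$ of norm at most $B(n,D)$. Add together at most $n$ of the summands to obtain a vector $w_0$ with the same support as $v-u$. We then have a conformal sum
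$$v-u=w_0+w_1+\dots+w_s$$
in which every summand has norm at most $nB(n,D)$.

Let $u'$ be obtained by adding any subset of the summands to $u$. It lies coordinatewise between $u$ and $v$. If $w_0$ is omitted, the support of $u'$ contains that of $u$. If $w_0$ is included, it contains that of $v$. In both cases $\mathrm{cl}(u')=F$, so $u'\sim u$ by Proposition 3.1. Hence the summands may be added in any order.

Each step of such a chain has the form $x^g(x^{w_i^-}-cx^{w_i^+})$, where $w_i^{\pm}$ are the positive and negative parts of $w_i$. Replacing $x^g$ by its squarefree part does not change the supports of the two terms. The resulting binomial lies in $\sqrt I$ and has degree at most $b$.

Finally, given $Z$, add first the summands that increase $|\cdot|_Z$. This yields (ii). ∎

**Corollary 3.3.** *With $b$ as above, $I$ is radical if and only if the following holds for every $Z$. Each binomial of degree at most $b$ that lies in $\sqrt I$ by the criterion of Proposition 3.1 is zero in the module presented by $G(Z,b+1)$.* ∎

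**Example 3.4.** Let $p\neq 2$, and let $I$ be generated by the $2\times2$ permanents of a $3\times3$ matrix of variables, as in [ES, Example 3.5]. The closure of $x_{11}x_{22}x_{33}$ is the set $F$ of all nine variables. The three permanents of a $2\times3$ submatrix put $-1$ in $H_F$, so this monomial is nilpotent modulo $I$.

Its component in $G(\emptyset,4)$ consists of the six permutation monomials. This component is bipartite and all its labels are $-1$, so its vertices are alive. Thus $I$ is not radical.

**Example 3.5.** The order $b$ must be allowed to grow exponentially. Let $I$ be generated by $x_i-x_{i-1}^2$ and $y_i-y_{i-1}^3$ for $1\le i\le m$, together with $x_0(x_m-y_m)$ and $y_0(x_m-y_m)$. Eliminating variables leaves the ideal $(x_0,y_0)\cdot(x_0^{2^m}-y_0^{3^m})$, which is not radical. Yet $I$ and $\sqrt I$ have the same image in $S_Z/M_Z^NS_Z$ for every $Z$ and every $N\le 2^m$.

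## 4. Cellular and primary ideals

Let $Y=\{i:x_i\notin\sqrt I\}$. Proposition 3.1 computes this set in polynomial time.

If $Y$ is not live, then $\prod_{i\in Y}x_i\in\sqrt I$, so $I$ is not cellular, primary or prime. In this section and the next we therefore assume that $Y$ is live. Then $I$ is cellular if and only if it equals
$$K:=IS_Y\cap S,$$
which is a binomial ideal by [ES, Corollary 1.7].

The effective Nullstellensatz (Kollár [1988], Jelonek [2005]) says that $g^{D^n}\in I$ for every $g\in\sqrt I$. Hence $M_Y^E\subseteq I$ for $E=nD^n$, and the graph $G(Y,E)$ presents $S_Y/IS_Y$.

**Theorem 4.1.** *The ideal $K$ is $b'$-connected for $b'=E+B(n+1,2E^nD)$.*

*Proof:* Write exponent vectors as $(a,\alpha)$, where $\alpha$ is the part indexed by $Y$. The corresponding monomial lies in $K$ exactly when $x^a$ has degree at least $E$ or $a$ is a vertex that is not alive. This gives (i).

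Let $(a,\alpha)\sim(a',\alpha')$. Let $\tau$ be the exponent of the label of a walk from $a$ to $a'$, as supplied by Proposition 1.2. By Lemma 1.1, the vector $(\alpha'-\alpha,1)$ lies in the lattice generated by $(\tau,1)$ and $L(H_a)\times\{0\}$. Decompose it by Lemma 2.2. Exactly one summand has the form $(\tau',1)$, and the others have the form $(w,0)$ with $w\in L(H_a)=L(H_{a'})$.

The first summand gives a step $(a,\beta)\sim(a',\beta+\tau')$. Each of the others gives a step that adds $w$ to $\beta$, valid both at $a$ and at $a'$. By conformality, these steps can be taken in any order without making an exponent negative.

The ideal $K$ is saturated with respect to the variables in $Y$, so we may cancel common factors in these variables. Each step is therefore a $b'$-step. Taking first the steps that increase $|\cdot|_Z$ gives (ii). ∎

The following is the test of [ES, Algorithm 8.4], expressed in our notation.

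**Proposition 4.2.** *Suppose $I$ is cellular. Then $I$ is primary if and only if the groups $H_a'$, for $a$ alive in $G(Y,E)$, are all equal and have a saturated lattice.*

*Proof:* The ideal $M_Y$ is nilpotent modulo $I$. Hence contraction identifies the associated primes of $I$ with those of the $\Lambda_Y$-module $S_Y/IS_Y$. By Lemma 1.1, these are the minimal primes of the ideals $\langle H_a\rangle$. There is exactly one such prime if and only if these ideals have a common radical and it is prime. ∎

## 5. Prime ideals

Since $Y$ is live, each generator $f_j$ lies either in $k[Y]:=k[x_i:i\in Y]$ or in $M_Y$. Let $I_0\subseteq k[Y]$ be generated by those of the first kind. Put $L=L(H_Y)$ and $P=\langle H_Y\rangle\cap k[Y]$. Then $I$ is prime if and only if
$$M_Y\subseteq I,\qquad I_0=P,\qquad L\text{ is saturated}.\tag{5.1}$$
The last condition can be checked in polynomial time. We take the other two in turn.

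**Lemma 5.1.** *The condition $M_Y\subseteq I$ can be tested in coNP.*

*Proof:* The module $M_Y/(I\cap M_Y)$ is supported on $V(I)$, whose points have support in $Y$. By Nakayama's lemma, it vanishes if and only if
$$M_YS_Z\big/(I\cap M_Y+M_ZM_Y)S_Z=0\quad\text{for all }Z\subseteq Y.$$

The $\Lambda_Z$-module $M_YS_Z/M_ZM_YS_Z$ is free on the $x_i$ with $i\notin Y$. Since $S=k[Y]\oplus M_Y$, the ideal $I\cap M_Y$ is generated by the $f_j\in M_Y$ and the products $x_if_j$ with $i\notin Y$ and $f_j\in k[Y]$. So the displayed module is presented by a graph of polynomial size. For each $Z$, Lemma 1.1 decides its vanishing in polynomial time. ∎

For the remaining condition, replace $S$ by $k[Y]$ and $I$ by $I_0$. Fix $Z$, and let a bar denote deletion of the coordinates in $Z$. Define a graph $\Omega_Z$ whose vertices are the nonnegative integer vectors indexed by the complement of $Z$. It has two kinds of edges:

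- for each generator $f_j$, an edge joining $\bar u_j$ and $\bar v_j$;
- for each $i\notin Z$, an *$i$-edge* joining $a$ and $a'$ whenever $a_i>0$, $a_i'>0$ and $a-a'\in\bar L$.

For positively graded ideals and $Z=\emptyset$, graphs of this kind are the familiar tool for finding minimal generators of lattice ideals; see Briales-Campillo-Marijuán-Pisón [1998].

**Theorem 5.2.** *We have $I=P$ if and only if every closed set $Z$ satisfies:*

*(a) $L\cap\mathbf Z^Z=L(H_Z)$;*

*(b) for each $w\in L$ of $1$-norm at most $B(n,D)$, the vertices $\overline{w^+}$ and $\overline{w^-}$ are joined in $\Omega_Z$ by a path with at most $n+r$ edges.*

*Proof:* Suppose $I=P$. For each $w\in L$, some binomial $x^{w^+}-cx^{w^-}$ lies in $I$. Since $Z$ is closed, the image of $I$ in $\Lambda_Z=S_Z/M_ZS_Z$ generates $\langle H_Z\rangle$. This gives (a).

By Lemma 1.1, applied to the vector space $S/I$, we can pass from $w^+$ to $w^-$ by moves $g+u_j\leftrightarrow g+v_j$. If $\bar g=0$, such a move projects to the edge belonging to $f_j$. Otherwise it projects to an $i$-edge. Hence $\overline{w^+}$ and $\overline{w^-}$ are connected.

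All vertices on a path are congruent modulo $\bar L$, so any two of them with positive $i$-th coordinate are adjacent. A shortest path therefore uses at most one $i$-edge for each $i$. This gives (b).

Conversely, assume (a) and (b). Let $\mathfrak m\supseteq I$ be a maximal ideal. The set $Z=\{i:x_i\notin\mathfrak m\}$ is closed. For monomials $x^u,x^v$ of $S_Z$ with $u-v\in L$, write $u\equiv v$ if the binomial $x^u-cx^v$ of $PS_Z$ lies in $(I+M_ZP)S_Z$. This is an equivalence relation.

Every edge from $\bar u$ to a vertex $a'$ lifts to a relation $u\equiv v$ with $\bar v=a'$. For the edge belonging to $f_j$, use a unit multiple of $f_j$. For an $i$-edge, choose any $v\in u+L$ with $\bar v=a'$; the binomial then lies in $x_iPS_Z$.

Thus for $w$ as in (b) we have $w^+\equiv v$ for some $v$ with $\bar v=\overline{w^-}$. By (a), $v-w^-\in L(H_Z)$, and so $v\equiv w^-$. By Lemma 2.2, the binomials belonging to these vectors $w$ generate $P$. Hence $P_{\mathfrak m}\subseteq I_{\mathfrak m}+\mathfrak mP_{\mathfrak m}$, and Nakayama's lemma finishes the proof. ∎

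**Problem 5.3.** Is primality of binomial ideals $\Pi_2^p$-complete?

## 6. Quadrics that simulate a machine

A *shift machine* consists of:

- integers $s\geq2$ and $\ell\geq 3s$, and a finite set $Q$;
- permutations $\varphi_\nu$ of $Q\times\{0,1\}$, one for each $\nu\in\mathbf Z/\ell$;
- a set $\Phi\subseteq\mathbf Z/\ell\times Q$ of *forbidden* pairs.

A *configuration* is a tuple $C=(\nu,q,a_0,\dots,a_{s-1})$ with $\nu\in\mathbf Z/\ell$, $q\in Q$ and $a_i\in\{0,1\}$. Its successor is
$$(\nu+1,q',a_1,\dots,a_{s-1},a'),\qquad\text{where }(q',a')=\varphi_\nu(q,a_0).$$
This rule permutes the configurations. An orbit is *safe* if none of its configurations has $(\nu,q)\in\Phi$.

Introduce variables $h_{\nu,q}$, called *heads*, and variables $y_{\nu,a}$. We call $\nu$ the *index* of these variables. Let $I$ be generated by
$$h_{\nu,q}\,y_{\nu,a}-h_{\nu+1,q'}\,y_{\nu+s,a'}\qquad\text{for }(q',a')=\varphi_\nu(q,a),\tag{6.1}$$
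$$h_{\nu,q}\,h_{\nu,q'}\ \ (q\neq q')\qquad\text{and}\qquad y_{\nu,0}\,y_{\nu,1},\tag{6.2}$$
$$h_{\nu,q}\,h_{\nu',q'}\qquad\text{for }\nu,\nu'\text{ at cyclic distance at least }s,\tag{6.3}$$
$$h_{\nu,q}\qquad\text{for }(\nu,q)\in\Phi.\tag{6.4}$$

Replacing the first term of (6.1) by the second inside a monomial is a *forward move at $\nu$*, and the reverse is a *backward move*. If one remembers only the indices, these are the firings of a marked graph in the sense of Commoner-Holt-Even-Pnueli [1971].

The *class* of a monomial consists of the monomials reachable from it by moves. By Lemma 1.1, a monomial lies in $I$ exactly when its class contains a multiple of one of the generators (6.2)–(6.4).

To a configuration $C$ attach the monomial
$$m_C=h_{\nu,q}\,y_{\nu,a_0}\,y_{\nu+1,a_1}\cdots y_{\nu+s-1,a_{s-1}} .$$
It admits one forward and one backward move, leading to the successor and the predecessor of $C$. So $m_C\notin I$ if and only if the orbit of $C$ is safe.

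**Theorem 6.1.** *The ideal $I$ is radical if and only if there is no safe orbit. If both $y_{\nu,0}$ and $y_{\nu,1}$ occur in the monomials of one safe orbit, for some $\nu$, then $I$ has an embedded prime.*

*Proof:* Suppose the orbit of $C$ is safe. It passes through every index, so by (6.3) each head annihilates $m_C$ modulo $I$. Thus $m_C^2\in I$, and $I$ is not radical.

Under the additional hypothesis, $y_{\nu,0}$ and $y_{\nu,1}$ also annihilate $m_C$, by (6.2). Let $\mathfrak p$ be a minimal prime of $(I:m_C)$. It is associated to $I$. It contains all the heads, both of these variables, and at least one variable $y$ of every index. The heads together with one variable $y$ of each index generate a prime containing $I$. Hence $\mathfrak p$ is embedded.

Now suppose there is no safe orbit, so that every $m_C$ lies in $I$. Let $m\notin I$ be a monomial. We proceed in three steps.

*Step 1. The indices of all heads occurring in the class of $m$ lie among $s$ consecutive residues.*

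This holds for $m$ itself, by (6.3) and because $\ell\geq3s$. Explore the class one move at a time. Each move enlarges the interval spanned by the head indices seen so far by at most one. If the claim fails, stop when this interval first has $s+1$ elements, and renumber them $0,\dots,s$.

We then have a monomial $m_1$ with a head of index $0$ and a monomial $m_2$ with a head of index $s$. They are joined by moves at $0,\dots,s-1$. Let $k_\nu$ be the net number of forward moves at $\nu$ on the way from $m_1$ to $m_2$, and put $k_s=0$. Among these moves, only those at $\nu$ involve the variables $y$ of index $\nu$ or $\nu+s$.

If $k_0,\dots,k_{s-1}$ are all positive, then $m_2$ contains variables $y$ of every index $s,\dots,2s-1$. It is therefore a multiple of some $m_C$, contradicting $m\notin I$.

Otherwise let $\mu<s$ be the largest index with $k_\mu\le0$. If $c_\nu$ counts heads of index $\nu$, then
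$$c_\nu(m_1)+k_{\nu-1}-k_\nu=c_\nu(m_2)\geq0\qquad(1\le\nu\le s).$$
Starting from $m_1$, make $k_\nu$ forward moves at $\nu$ for $\nu=\mu+1,\dots,s-1$, in that order. The displayed equations and $k_\mu\le0$ show that enough heads are available. The monomial $m_1$ has at least $k_\nu$ factors $y$ of index $\nu$. Any head and any variable $y$ of the same index admit a move. So all these moves are possible.

The result still has a head of index $0$, and it has at least $c_s(m_2)\geq1$ heads of index $s$. By (6.3) it lies in $I$, again a contradiction.

*Step 2. The closure of $m$ is live.*

Renumber so that all heads in the class have indices in $0,\dots,s-1$. Choose $m_0$ in the class with the least sum of head indices. It admits no backward move.

Starting from $m_0$, make forward moves at $0$ for as long as possible, then at $1$, and so on up to $s-1$. By Step 1, no move is made at $s-1$. Let $F$ be the set of variables that occur in this process.

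All heads of index $\nu$ in $F$ are present together just before the moves at $\nu$ begin. All variables $y$ of a given index in $F$ are present together either at the start or at the end. By (6.2), $F$ contains at most one head and one variable $y$ of each index. It follows that $F$ contains the support of no monomial generator.

We show that $F$ is closed. Suppose the first term of a binomial (6.1) is supported in $F$. Both its variables are present when the moves at $\nu$ begin. That move is therefore made, and the second term is supported in $F$.

Suppose instead that the second term is supported in $F$. If no move was made at $\nu$, then neither of its variables was created during the process. They would then both divide $m_0$, allowing a backward move. So a move was made at $\nu$. It produced these same two variables, since $F$ has no others of their kinds and indices. As $\varphi_\nu$ is injective, the move used the given binomial, whose first term is thus supported in $F$.

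Since $F$ is closed, the whole class of $m$ is supported in $F$. Every variable of $F$ occurs in the class, so $F$ is the closure of $m$. Every $\gamma_j$ equals $1$, so $F$ is live. By Proposition 3.1, $I$ and $\sqrt I$ contain the same monomials.

*Step 3. If $m,m'\notin I$ and $m-cm'\in\sqrt I$, then $m-cm'\in I$.*

By Proposition 3.1, $m$ and $m'$ have the same closure $F$. The generators supported in $F$ are those used in Step 2, at most one for each $\nu$. Write them as $h_\nu y_\nu-h_{\nu+1}y_{\nu+s}$. The variable $y_{\nu+s}$ occurs in only one of them, so $L(H_F)$ is saturated. Thus $H_F'=H_F$ and $c=1$.

Choose monomials $m_0$ and $m_0'$ in the two classes that admit no backward move. Then
$$m_0/m_0'=\prod_\nu\left(\frac{h_{\nu+1}\,y_{\nu+s}}{h_\nu\, y_\nu}\right)^{k_\nu}$$
for some integers $k_\nu$, taken to be zero for the indices not used.

If some $k_\nu$ is positive, take the largest such $\nu$. In $m_0$, the exponent of $y_{\nu+s}$ is at least $k_\nu$, and that of $h_{\nu+1}$ is at least $k_\nu-k_{\nu+1}$. Both are positive, so $m_0$ admits a backward move, a contradiction. By symmetry no $k_\nu$ is negative. Hence $m_0=m_0'$, and $m-m'\in I$.

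Since $\sqrt I$ is binomial, Steps 2 and 3 give $\sqrt I=I$. ∎

It remains to program a shift machine. We combine the tree traversal of Lange-McKenzie-Tapp [2000] with the reversible computation of Bennett [1973].

**Lemma 6.2.** *Fix a language in PSPACE. From a word one can construct in polynomial time a shift machine with $|Q|=8$ and a configuration $C_0$ such that:*

*(a) if the word is in the language, there is no safe orbit;*

*(b) otherwise the orbit of $C_0$ is safe, and both $y_{\nu,0}$ and $y_{\nu,1}$ occur along it for some $\nu$.*

*Proof:* Take a deterministic polynomial-space machine for the language that halts on every input after at least one step. Join each of its instantaneous descriptions to the next one. This graph has bounded degree, and the component of the initial description is a tree. The tree contains an accepting description exactly when the word is accepted.

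Encode oriented edges by strings of $m$ bits. Let $g$ send $(c,c')$ to $(c',c'')$, where $c''$ follows $c$ in a fixed cyclic order on the neighbors of $c'$. Let $g$ fix the strings that encode no edge. Then $g$ is a permutation, both $g$ and $g^{-1}$ are computable in polynomial time, and $g$ is transitive on the oriented edges of a tree component. Let $\xi_0$ be an edge leaving the initial description.

For $0\le t<2^{m+1}$ define
$$\Psi(\xi,t)=\begin{cases}(g(\xi),\,t+1)&\text{if }t<2^m,\\ (g^{-1}(\xi),\,t+1\bmod 2^{m+1})&\text{otherwise.}\end{cases}$$
Call $(\xi,t)$ *bad* if $\xi$ leaves an accepting description, or if $t=0$ and $\xi\neq\xi_0$. Every orbit of $\Psi$ passes through $t=0$. So the only orbit that can avoid the bad pairs is that of $(\xi_0,0)$. It does so exactly when the word is rejected.

We now write a program of polynomial length acting on $s$ bits, which hold $\omega=(\xi,t)$ and some work bits. Its instructions are permutations of at most three bits, and tests that a given bit is zero. The program does three things in turn.

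1. It tests that all work bits are zero.
2. It computes a bit saying whether $\omega$ is bad, tests that bit, and undoes the computation.
3. It replaces $\omega$ by $\Psi(\omega)$ and restores the work bits to zero. This is done by Bennett's method, through the stages $(\omega,0)$, $(\omega,\Psi(\omega))$, $(0,\Psi(\omega))$, $(\Psi(\omega),0)$, using circuits for $\Psi$ and $\Psi^{-1}$.

The program can be repeated forever without failing a test exactly when it starts with zero work bits on an orbit of $\Psi$ that has no bad pair.

Finally let $Q=\{0,1\}^3$, and simulate each instruction by $2s$ steps of a shift machine. During the first $s$ steps, exchange the operand bits with bits of $q$ as they pass. At the end of these steps, apply the instruction to $q$. During the next $s$ steps, exchange the bits back. For a test, forbid at the halfway index those $q$ in which the tested bit is $1$.

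Thus $\ell$ is $2s$ times the length of the program. Let $C_0$ encode $(\xi_0,0)$ with zero work bits, at the start of the program. In case (b), the lowest bit of $t$ changes from one repetition to the next, which gives the last assertion. ∎

**Corollary 6.3.** *The problems in parts (a) and (b) of the Theorem are PSPACE-hard.*

*Proof:* By Theorem 6.1 and Lemma 6.2, $I$ is radical if the word is accepted, and has an embedded prime otherwise. Setting the variables (6.4) to zero leaves only quadratic monomials and differences of two such monomials. This proves hardness in (a).

Let $J$ be the sum of $I$ and the ideal generated by the squares of all variables. The class of $m_{C_0}$ consists of squarefree monomials. Hence $m_{C_0}\in J$ exactly when the word is accepted.

Adjoin a variable $z$ and consider $J+(z\,m_{C_0})$. If the word is accepted, this is the extension of the primary ideal $J$, so it is primary and cellular. Otherwise $z$ is a zerodivisor that is not nilpotent, so the ideal is neither. ∎

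**Problem 6.4.** Corollary 6.3 shows that it is PSPACE-hard to decide whether a binomial ideal has an embedded prime. Does this problem lie in PSPACE?

## 7. Algorithms

The three algorithms below complete the proof of the Theorem. In each case the input is a list of binomial generators of $I$.

**Algorithm 7.1: Test for radical ideals.**

*Output:* The decision whether $I$ is radical.

1. Compute the number $b$ of Theorem 3.2.
2. Run through all $Z$ and all pairs of monomials $x^u,x^v$ of degree at most $b$.
   - Use Proposition 3.1 to decide whether $x^u\in\sqrt I$, and whether $u\sim v$ modulo $\sqrt I$. In the second case compute the coefficient $c$.
   - Test each element $x^u$ or $x^u-cx^v$ so found for membership in $(I+M_Z^{b+1})S_Z$.
3. Output "YES" if all tests succeed, and "NO" otherwise.

*Comments:* Correctness is Corollary 3.3. The number $b$ is small, so by Proposition 1.2 each test takes polynomial space, which is then reused.

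**Algorithm 7.2: Test for cellular and primary ideals.**

*Output:* The decisions whether $I$ is cellular and whether it is primary.

1. Compute $Y$. If it is not live, answer "NO" to both questions and stop.
2. Use $G(Y,E)$ to run through the binomials of $K=IS_Y\cap S$ of degree at most $b'$, as in Algorithm 7.1. Test each for membership in $(I+M_Z^{b'+1})S_Z$ for every $Z$. The ideal is cellular exactly when all tests succeed.
3. If it is not cellular, it is not primary. If it is, compare the groups $H_a'$ one at a time as in Proposition 4.2.

*Comments:* Correctness follows from Theorems 2.1 and 4.1 and Proposition 4.2. Both $E$ and $b'$ are small, so polynomial space suffices.

**Algorithm 7.3: Test for prime ideals.**

*Output:* The decision whether $I$ is prime.

1. Check that $Y$ is live and that $L$ is saturated.
2. For all $Z\subseteq Y$, check the vanishing condition in the proof of Lemma 5.1.
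3. For all closed $Z\subseteq Y$ and all $w\in L$ of norm at most $B(n,D)$, check condition (a) of Theorem 5.2 and guess a path as in condition (b).

*Comments:* Correctness follows from (5.1), Lemma 5.1 and Theorem 5.2. Once the kinds and directions of its edges are chosen, a path in step 3 is an integer solution of a system of linear equations and inequalities of polynomial size. If such a system has an integer solution, it has one of polynomial length (Schrijver [1986, Chapter 17]). So the test lies in $\Pi_2^p$.

Omitting the saturation test and requiring $Y=\{1,\dots,n\}$ decides whether all variables are nonzerodivisors. For differences of monomials with disjoint supports, this is the test for a Markov basis.

Recall that a commutative monoid is *separative* if $2a=a+b=2b$ implies $a=b$.

**Corollary 7.4.** *For finitely presented commutative monoids, separativity is PSPACE-complete, and cancellativity lies in $\Pi_2^p$.*

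*Proof:* Take $p=0$. A presentation of the monoid presents its algebra by differences of monomials. The monoid is cancellative exactly when all variables are nonzerodivisors. It is separative exactly when its algebra is reduced (Hewitt-Zuckerman [1956]; see Gilmer [1984, §9]). This gives both upper bounds.

For hardness, take the ideal $I$ of Section 6 and adjoin a variable $z$. Replace each monomial generator $m$ by $m-z$, and add the generators $zx-z$ for every variable $x$, including $z$. The element $z$ is idempotent in the resulting monoid algebra, and it splits that algebra as $k\times S/I$. The algebra is reduced exactly when $I$ is radical. ∎
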